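# Receiver Deniability over Broadcast Channels: Capacity Regions and the Absence of a General Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the receiver deniability problem of Bakshi and Prabhakaran, an eavesdropper summons the receiver of a broadcast channel, who must produce a fake channel output that is plausible given the eavesdropper's observation. They gave an achievable region for physically degraded channels and left the capacity region open. We prove that their region is the capacity region. We then give an inner bound for general channels and show that it is tight for two further classes. It is also tight for every channel when the encoder is deterministic or the message rate equals capacity. These extensions hold in total variation, and in Kullback-Leibler divergence under a support condition that cannot be dropped. Finally, we show that the general problem has no solution of the usual form. No single-letter or finite-letter formula with bounded auxiliary alphabets describes the capacity region, even for stochastically degraded channels with fixed alphabets.

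## I. Introduction

A wiretap code protects a message from an eavesdropper who only listens. An eavesdropper with authority can also order the receiver to hand over what he received, and compare it with her own observation. The receiver would like to answer with a sequence that passes this comparison but decodes to a different message. We ask how much freedom he can have.

### A. Related notions

*1) Information theoretic secrecy.* Wyner [2] and Csiszár and Körner [3] determined the tradeoff between rate and equivocation against a passive eavesdropper. Our inner bound has the form of their region, with a different variable in place of the eavesdropper's output. We use their superposition codes and their method of single-letterization.

*2) Plausible deniability.* Deniable encryption [4] resists coercion by a computationally bounded adversary. A decision-theoretic notion, different from ours, is studied in [5]. The model of this paper is due to Bakshi and Prabhakaran [1]. They characterized the capacity regions for message deniability and transmitter deniability over all broadcast channels. For receiver deniability, they proved achievability for physically degraded channels [1, Theorem 3], with no matching converse. We know of no later progress on this problem.

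*3) Limits of single-letter formulas.* Körner [6] discussed what should count as a single-letter characterization. For channels with memory, capacity can be uncomputable [7], and this excludes finite-letter formulas of various kinds [8], [9]. In the other direction, Li [10] obtains formulas for many networks by allowing nested quantifiers over auxiliary variables with unbounded alphabets. Our impossibility result concerns memoryless channels and bounded auxiliaries. It rests on Wilkie's o-minimality theorem [11] instead of uncomputability.

### B. Our work

*1) Our approach.* The scheme of [1] resamples Bob's output while keeping its zero-information variable fixed. This variable records the conditional law of the eavesdropper's symbol given Bob's symbol. For a general channel, the conditional law also depends on the codeword, so we let Bob decode before he resamples. Our converses start from the fact that every plausible fake nearly preserves Bob's posterior on each of the eavesdropper's symbols.

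One would like these arguments to yield a formula for all channels, as in the other two settings of [1]. This is impossible. The sender can make Bob's posterior at one time depend on channel noise at other times, and this noise masks the message. (Randomness delivered by a noisy one-way channel is also used in cryptography [12].) We construct channels on which the value of this masking depends on whether a real parameter is an integer. No formula of the usual kind can express such a condition.

*2) Organization of this paper.* Section II sets up the problem and Section III states the results. Sections IV, V and VI prove the inner bound, the converses and the impossibility theorem. Section VII lists what remains open.

## II. Problem Formulation

### A. Notation

Boldface letters denote vectors of length $n$, and logarithms are to base 2. The probability simplex on $\mathcal X$ is $\mathcal P(\mathcal X)$. We write $d_{\rm TV}$ for half the $\ell_1$ distance, $\|\cdot\|$ for the Euclidean norm, and $h_2$ for binary entropy. We use two standard consequences of Fano's inequality.

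* **(F1)** Two laws on $2^{O(n)}$ points at total variation distance $o(1)$ have entropies that differ by $o(n)$.
* **(F2)** If two random vectors over a fixed finite alphabet have expected Hamming distance $o(n)$, then replacing one by the other changes any entropy or mutual information by $o(n)$.

### B. Channel model

Alice's input $X$, Bob's output $Y$ and Judy's output $Z$ are related by a memoryless channel $W(y,z|x)$ on finite alphabets. Its marginals are $W_Y$ and $W_Z$, and $C$ is the capacity of $W_Y$. The law of $Z$ given $(X,Y)=(x,y)$ is $W(\cdot|x,y)$. When the input has law $p$, the law of $Z$ given $Y=y$ is
$$\phi(p,y)=\frac{\sum_x p(x)W(y,\cdot\,|x)}{\sum_x p(x)W_Y(y|x)}\in\mathcal P(\mathcal Z).$$

The channel is *physically degraded* if $X-Y-Z$ is a Markov chain for every input law. We call it *regular* if, for each $y$, the support of $W(\cdot|x,y)$ is the same set $N(y)$ for all $x$ with $W_Y(y|x)>0$. Physically degraded channels and channels with positive entries are regular.

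### C. Codes and faking procedures

Alice maps a uniform message $M\in\mathcal M$ to $\mathbf X$, possibly using private randomness. Bob decodes $\hat M=\mathrm{Dec}(\mathbf Y)$. When summoned, he produces a fake output $\mathbf F\in\mathcal Y^n$ from $\mathbf Y$ and his own private randomness. Thus $\mathbf F-\mathbf Y-(M,\mathbf X,\mathbf Z)$.

### D. Capacity regions

Following [1], a pair $(R,D)$ is achievable if, for all $\epsilon,\delta>0$ and all large $n$, some code and faking procedure satisfy
$$\log|\mathcal M|\ge nR,\qquad \Pr(\hat M\ne M)\le\epsilon,\qquad H(\mathrm{Dec}(\mathbf F)|\mathbf Y)\ge nD,$$
and the plausibility condition
$$D_{\rm KL}(P_{\mathbf{FZ}}\|P_{\mathbf{YZ}})\le\delta.$$
As in the theorems of [1], **all regions are restricted to $0\le D\le R$**. The capacity region $\mathcal R_{\mathbf y}$ is the closure of the set of achievable pairs. We define $\mathcal R_{\mathbf y}^{\rm TV}$ in the same way, with $d_{\rm TV}$ in place of $D_{\rm KL}$. Pinsker's inequality gives $\mathcal R_{\mathbf y}\subseteq\mathcal R_{\mathbf y}^{\rm TV}$.

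### E. Finite-letter characterizations

**Definition 1.** Fix the channel alphabets. A region $\mathcal R(W)$ has a *finite-letter characterization* on a class of channels if, on that class, $(R,D)\in\mathcal R(W)$ is equivalent to a single first-order formula in $R$, $D$ and the entries of $W$. The formula may use real constants, $+,\times,\exp,=,<$, logical connectives, and quantifiers over real numbers.

This covers every expression that uses a fixed number of channel uses and finitely many auxiliary variables with alphabets bounded in terms of the channel alphabets. Indeed, Markov chains are polynomial identities, and entropies are finite sums of terms $-p\log p$. Unions, intersections, suprema, closures and convex hulls can be written with quantifiers. The capacity formulas of [1] and [3] are of this kind.

## III. Main Results

For $Q-U-X-(Y,Z)$, define the random probability vector
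$$V=P_{Z|U,Y}(\cdot\,|U,Y).$$
In the terminology of [1], $V$ is the zero-information variable of the pair $(U,Y)$. Let $\mathcal R^*$ be the set of pairs satisfying
$$R\le I(U;Y),\qquad D\le I(U;Y|Q)-I(U;V|Q)\tag{1}$$
for some such chain with $|\mathcal Q|\le|\mathcal X|+2$ and $|\mathcal U|\le|\mathcal X|(|\mathcal X|+2)$.

**Theorem 1 (Achievability).** *For every channel, $\mathcal R^*\subseteq\mathcal R^{\rm TV}_{\mathbf y}$. For every regular channel, $\mathcal R^*\subseteq\mathcal R_{\mathbf y}$.*

**Theorem 2 (Capacity regions).** *In each case below, $\mathcal R^{\rm TV}_{\mathbf y}=\mathcal R^*$, and this region is the union over input laws of the pairs described. If the channel is regular, as it always is in (a), the region also equals $\mathcal R_{\mathbf y}$.*

*(a) The channel is physically degraded. With $V_0=P_{Z|Y}(\cdot|Y)$,*
$$R\le I(X;Y),\qquad D\le I(X;Y|V_0).$$

*(b) $W=W_YW_Z$, and the distinct rows of $W_Z$ are linearly independent. With $U_0=W_Z(\cdot|X)$,*
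$$R\le I(X;Y),\qquad D\le I(X;Y|U_0).$$

*(c) $Y$ is a function of $X$. For some finite $Q$ with $Q-X-Z$ and $Y-Q-Z$,*
$$R\le H(Y),\qquad D\le H(Y|Q).$$

By [1, Lemma 3], the region in (a) is the achievable region of [1, Theorem 3]. The next theorem makes no structural assumption on the channel.

**Theorem 3 (General channels).** *The following hold for $\mathcal R^{\rm TV}_{\mathbf y}$ on every channel, and for $\mathcal R_{\mathbf y}$ on every regular channel.*

*(a) If encoders must be deterministic, the capacity region is given by (1) with $U=X$.*

*(b) With arbitrary encoders, $(C,D)$ is in the capacity region if and only if $(C,D)\in\mathcal R^*$.*

Our last result shows that no choice of formula extends these characterizations to all channels, encoders and rates. Put
$$\gamma=\tfrac12\log3+\tfrac13,\qquad D_\eta=(1-\eta)\log 3+\eta\gamma+2\eta^2 .$$

**Theorem 4 (No finite-letter characterization).** *There is a family of regular channels $W_{\tau,\eta,\kappa}$, indexed by $\tau\in\mathbb R$, $0<\eta\le\frac12$ and $0<\kappa\le1/(1+|\tau|)$, with the following properties. The alphabet sizes are $(|\mathcal X|,|\mathcal Y|,|\mathcal Z|)=(12,30,2)$, the entries are polynomials in the parameters, and $Z$ is independent of $X$. Moreover,*
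$$\tau\in\mathbb Z\iff(\log3,D_\eta)\in\mathcal R_{\mathbf y}(W_{\tau,\eta,\kappa})\ \text{ for some }\eta,\kappa.\tag{2}$$
*The same equivalence holds for $\mathcal R^{\rm TV}_{\mathbf y}$. Consequently, neither region has a finite-letter characterization, even on the class of regular, stochastically degraded channels with these alphabets.*

## IV. Achievability

### A. Proof of Theorem 1

The argument applies to any finite $Q$ and $U$. Fix $\epsilon>0$ and let $M=(M_0,M_1)$ have rates
$$R_0=(I(Q;Y)-\epsilon)^+,\qquad R_1=(I(U;Y|Q)-\epsilon)^+.$$
Their sum is at least $I(U;Y)-2\epsilon$.

*Code.* Draw a random superposition codebook $\mathcal C$, with centers $\mathbf q(m_0)$ from $P_Q$ and codewords $\mathbf u(m_0,m_1)$ from $P_{U|Q}$. Alice passes $\mathbf u(M)$ through the memoryless channel $P_{X|U}$. Bob uses maximum likelihood decoding. The ensemble error probability $\bar e$ is exponentially small in $n$, by the usual analysis of superposition codes [13].

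Let $V_i=P_{Z|U,Y}(\cdot|u_i(M),Y_i)$. Given the codeword, the $V_i$ are independent, so
$$H(M|\mathbf V,\mathcal C)\ge H(M_1)-I(M_1;\mathbf V|M_0,\mathcal C)\ge H(M_1)-nI(U;V|Q).$$
The codebooks with error above $\sqrt{\bar e}$ have probability at most $\sqrt{\bar e}$, and $H(M)=O(n)$. Hence we can fix a codebook with error $e\le\sqrt{\bar e}$ and
$$H(M|\mathbf V)\ge nR_1-nI(U;V|Q)-o(n).$$

*Faking procedure.* Bob computes $\hat V_i=P_{Z|U,Y}(\cdot|u_i(\hat M),Y_i)$, which is a function of $\mathbf Y$. He draws $\mathbf F$ from $P_{\mathbf Y|\hat{\mathbf V}}$. Since $(\hat M,\hat{\mathbf V})=(M,\mathbf V)$ with probability at least $1-e$, (F1) gives
$$H(\mathrm{Dec}(\mathbf F)|\mathbf Y)=H(\hat M|\hat{\mathbf V})\ge nR_1-nI(U;V|Q)-o(n).$$

*Plausibility.* Given $(M,\mathbf Y)$, the law of $\mathbf Z$ is $\prod_iV_i$. Therefore $P_{\mathbf{YZ}}$ is within total variation $e$ of
$$P^\circ(\mathbf y,\mathbf z)=P_{\mathbf Y}(\mathbf y)\prod_i\hat v_i(z_i),$$
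where $\hat{\mathbf v}$ is computed from $\mathbf y$. Resampling $\mathbf y$ given $\hat{\mathbf v}$ leaves $P^\circ$ unchanged. Thus $d_{\rm TV}(P_{\mathbf{FZ}},P_{\mathbf{YZ}})\le2e$.

Now suppose the channel is regular. Then $P_{\mathbf{YZ}}(\mathbf y,\mathbf z)>0$ exactly when $P_{\mathbf Y}(\mathbf y)>0$ and $z_i\in N(y_i)$ for all $i$. The support of $\hat V_i$ is $N(Y_i)$, and faking preserves $\hat V_i$. So $N(F_i)=N(Y_i)$, and $P_{\mathbf{FZ}}\ll P_{\mathbf{YZ}}$.

Every positive value of $P_{\mathbf{YZ}}$ is at least $2^{-cn}$ for a constant $c$. For $1\ge a>b>0$ we have $a\ln(a/b)\le(a-b)(1+\ln(1/b))$. Summing over the points where $P_{\mathbf{FZ}}>P_{\mathbf{YZ}}$ gives
$$D_{\rm KL}(P_{\mathbf{FZ}}\|P_{\mathbf{YZ}})\le2e\,(cn+2)\to0.$$
Letting $\epsilon\to0$ completes the proof. ∎

### B. Discussion

Regularity cannot be omitted from the second claim of Theorem 1.

**Example 1.** Let $W_Y$ be binary symmetric with crossover probability $0.05$. Let $Z=Y$ if the bit is flipped, and $Z=*$ otherwise. With $U=X$ uniform and $Q$ constant, $V$ is equivalent to $Z$. So (1) allows $D=1-h_2(0.05)-0.05>0.6$.

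Under the divergence criterion, however, $D=0$. Let $J$ be the set of positions where $X_i$ is not constant. For $i\in J$ and every $\mathbf y$, the event $\{\mathbf Y=\mathbf y,\ Z_i=y_i\}$ has positive probability, while $Z_i=1-Y_i$ is impossible. Finite divergence therefore forces $\mathbf F_J=\mathbf Y_J$. The other outputs are independent of $(M,\mathbf Y_J)$. By (F1) and Fano's inequality,
$$H(\mathrm{Dec}(\mathbf F)|\mathbf Y)\le H(\mathrm{Dec}(\mathbf F)|\mathbf F_J)=H(M|\mathbf Y_J)+o(n)=o(n).$$

## V. Converses

Fix $(R,D)\in\mathcal R^{\rm TV}_{\mathbf y}$. There is a sequence of codes and faking procedures with vanishing error probability and
$$\Delta:=d_{\rm TV}(P_{\mathbf{FZ}},P_{\mathbf{YZ}})\to0,\qquad H(M)\ge nR-o(n),\qquad H(\mathrm{Dec}(\mathbf F)|\mathbf Y)\ge nD-o(n).$$
Reliability implies $H(M)=O(n)$ and $H(M|\mathbf Y)=o(n)$.

### A. Plausible fakes preserve posteriors

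Let $\pi_i(\mathbf y)=P_{Z_i|\mathbf Y}(\cdot|\mathbf y)$, defined arbitrarily when $P_{\mathbf Y}(\mathbf y)=0$.

**Lemma 1.** *For each $i$, $\ \mathbb E\|\pi_i(\mathbf F)-\pi_i(\mathbf Y)\|^2\le2\Delta$.*

*Proof.* Let $\mathbf 1_z$ be the point mass at $z$. Since $\mathbb E[\mathbf 1_{Z_i}|\mathbf Y,\mathbf F]=\pi_i(\mathbf Y)$,
$$\mathbb E\|\mathbf 1_{Z_i}-\pi_i(\mathbf F)\|^2-\mathbb E\|\mathbf 1_{Z_i}-\pi_i(\mathbf Y)\|^2=\mathbb E\|\pi_i(\mathbf F)-\pi_i(\mathbf Y)\|^2 .$$
The left side compares the means of one $[0,2]$-valued function under $P_{\mathbf{FZ}}$ and $P_{\mathbf{YZ}}$. ∎

The number of possible posteriors may grow with $n$, so we observe them through a fixed channel. A *test* is a kernel $K(g|v)$ from $\mathcal P(\mathcal Z)$ to a finite set that is continuous in $v$. Partitions of unity give tests that distinguish any given finite set of points without error. They also give tests for which all sets $\{v:K(g|v)>0\}$ have arbitrarily small diameter.

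Given a test, draw $G_i\sim K(\cdot|\pi_i(\mathbf Y))$ using fresh independent randomness for each $i$. Error terms below may depend on $K$.

**Lemma 2.** *For every test, $nD\le H(M|\mathbf G)+o(n)$.*

*Proof.* Given $(\mathbf Y,\mathbf F)$, couple $G_i$ optimally with $G_i'\sim K(\cdot|\pi_i(\mathbf F))$, independently over $i$. By Lemma 1 and uniform continuity of $K$, the expected Hamming distance between $\mathbf G$ and $\mathbf G'$ is $o(n)$. Since $\mathbf G-\mathbf Y-\mathbf F$, (F2) gives
$$H(\mathrm{Dec}(\mathbf F)|\mathbf Y)\le H(\mathrm{Dec}(\mathbf F)|\mathbf G)\le H(\mathrm{Dec}(\mathbf F)|\mathbf G')+o(n).$$
The pairs $(\mathrm{Dec}(\mathbf F),\mathbf G')$ and $(\hat M,\mathbf G)$ are obtained from $\mathbf F$ and $\mathbf Y$ by the same kernel. Their laws are therefore within $\Delta$. Now apply (F1) and reliability. ∎

Since $H(M|\mathbf Y)=o(n)$ and $M-\mathbf X-(\mathbf Y,\mathbf G)$, we obtain
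$$nD\le I(\mathbf X;\mathbf Y|\mathbf G)+o(n).\tag{3}$$
We also have the usual bound $nR\le\sum_iI(X_i;Y_i)+o(n)$.

### B. Proof of Theorem 2(a)

Here $\pi_i(\mathbf Y)=P_{Z|Y}(\cdot|Y_i)=V_{0,i}$. Choose a test that distinguishes the finitely many values of $V_0$. Then (3) gives
$$nD-o(n)\le H(\mathbf Y|\mathbf V_0)-\sum_iH(Y_i|X_i,V_{0,i})\le\sum_iI(X_i;Y_i|V_{0,i}).$$
Both $I(X;Y)$ and $I(X;Y|V_0)$ are continuous and concave in $P_X$. A limit point of $\frac1n\sum_iP_{X_i}$ therefore satisfies the claimed bounds. Conversely, $U=X$ and constant $Q$ turn (1) into these bounds. ∎

### C. Proof of Theorem 2(b)

Fix $\zeta>0$ and a test whose sets $\{v:K(g|v)>0\}$ have total variation diameter at most $\zeta$. Draw $\mathbf Y'$ from $P_{\mathbf Y|\mathbf G}$ with fresh randomness. Then $\mathbf Y'$ has the same law as $\mathbf Y$, and $d_{\rm TV}(\pi_i(\mathbf Y'),\pi_i(\mathbf Y))\le\zeta$ almost surely. Moreover,
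$$\Pr(Y_i'=y,Z_i=z)=\mathbb E\big[1\{Y_i'=y\}\,\pi_i(\mathbf Y)(z)\big],$$
$$\Pr(Y_i=y,Z_i=z)=\mathbb E\big[1\{Y_i'=y\}\,\pi_i(\mathbf Y')(z)\big].$$
Thus the laws of $(Y_i',Z_i)$ and $(Y_i,Z_i)$ are within $\zeta$.

Given $(\mathbf X,\mathbf Y,\mathbf Y')$, the law of $Z_i$ is $U_{0,i}=W_Z(\cdot|X_i)$. So these two laws are the images of the laws of $(Y_i',U_{0,i})$ and $(Y_i,U_{0,i})$ under one fixed linear map. The map is injective by hypothesis, so the latter two laws are within $c\zeta$, where $c$ depends only on $W_Z$. Hence, for some $\omega(\zeta)$ tending to $0$ with $\zeta$,
$$\begin{aligned}
I(\mathbf X;\mathbf Y|\mathbf G)&=I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf G)\\
&\le I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf Y')=H(\mathbf Y'|\mathbf X)-H(\mathbf Y|\mathbf X)\\
&\le\sum_i\big[H(Y_i'|U_{0,i})-H(Y_i|X_i)\big]\le\sum_iI(X_i;Y_i|U_{0,i})+n\,\omega(\zeta).
\end{aligned}$$
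Use (3) and concavity as in (a), and let $\zeta\to0$. Conversely, taking $U=X$ and $Q=U_0$ in (1) gives $V=Q$ and the claimed bounds. ∎

### D. Proofs of Theorems 2(c) and 3

The remaining converses concern codes for which Bob's output reveals little about the input beyond what he can decode.

**Proposition 1.** *Suppose $L$ takes $2^{O(n)}$ values, determines $M$, satisfies $L-\mathbf X-(\mathbf Y,\mathbf Z)$, and can be decoded from $\mathbf Y$ with vanishing error. If*
$$I(\mathbf X;\mathbf Y|L)=o(n),\tag{4}$$
*then $(R,D)\in\mathcal R^*$. If $\mathbf X$ is a function of $L$, one can take $U=X$ in (1).*

*Proof.* We approximate the pair $(\mathbf Y,\mathbf G)$ by the outputs of a memoryless channel and then single-letterize.

*Step 1: sampling the posterior.* Write $\rho(x)=W_Y(\cdot|x)$. For one channel use, $I(X;Y)=0$ implies $H(\rho(X))=0$. By compactness, for each $\zeta>0$ there is a $c$ such that $H(\rho(X))\le\zeta+cI(X;Y)$ for all input laws. Apply this conditionally on $(L,Y^{i-1})$. Since $\sum_iI(X_i;Y_i|L,Y^{i-1})=I(\mathbf X;\mathbf Y|L)$, we obtain
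$$\sum_iH(\rho(X_i)|L,\mathbf Y)=o(n).\tag{5}$$

Let $r\to\infty$ so slowly that (4) and (5) remain $o(n)$ after multiplication by $r$. Let $\Omega=(\mathbf X^{(1)},\dots,\mathbf X^{(r)})$ consist of conditionally independent samples from $P_{\mathbf X|L,\mathbf Y}$, with $\mathbf X^{(1)}=\mathbf X$. Then
$$I(\Omega;\mathbf Y|L)\le rI(\mathbf X;\mathbf Y|L)=o(n).\tag{6}$$

Call $i$ *good* if $\rho(X_i^{(j)})=\rho(X_i)$ for all $j$. Two independent samples of a variable differ with probability at most its entropy. So, by (5), the expected number of bad positions is $o(n)$.

Let $\Theta_i\in\mathcal P(\mathcal X)$ be the empirical law of $X_i^{(1)},\dots,X_i^{(r)}$ if $i$ is good, and the point mass at $X_i$ otherwise. In both cases, input law $\Theta_i$ produces output law $\rho(X_i)$. For good $i$,
$$\phi(\Theta_i,Y_i)=\frac1r\sum_jW(\cdot|X_i^{(j)},Y_i).$$
For every $i$, the average on the right is within mean square distance $1/r$ of $P_{Z_i|L,\mathbf Y}$. The expected total variation distance from $P_{Z_i|L,\mathbf Y}$ to $\pi_i(\mathbf Y)$ is at most twice the error probability for $L$. Hence
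$$\sum_i\mathbb E\|\phi(\Theta_i,Y_i)-\pi_i(\mathbf Y)\|=o(n).\tag{7}$$

*Step 2: restoring memorylessness.* Marton's inequality [14] states that any law $\mu$ and any product law $\nu$ on $\mathcal Y^n$ have a coupling with expected Hamming distance at most $\sqrt{nD_{\rm KL}(\mu\|\nu)}$. Apply it, given $(L,\Omega)$, to $\mu=P_{\mathbf Y|L,\Omega}$ and $\nu=\prod_i\rho(X_i)$. The average divergence is
$$I(\Omega;\mathbf Y|L,\mathbf X)\le I(\Omega;\mathbf Y|L)=o(n).$$
We obtain $\tilde{\mathbf Y}$, at expected Hamming distance $o(n)$ from $\mathbf Y$, whose law given $(L,\Omega)$ is $\prod_i\rho(X_i)$.

Fix a test $K$. Couple $\tilde G_i\sim K(\cdot|\phi(\Theta_i,\tilde Y_i))$ optimally with $G_i$, conditionally independently over $i$. By (7), $\tilde{\mathbf G}$ is at expected Hamming distance $o(n)$ from $\mathbf G$. Given $(L,\Omega)$, the pairs $(\tilde Y_i,\tilde G_i)$ are the outputs of a fixed memoryless channel with inputs $\Theta_i$.

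By Fano's inequality, (F2) and (6),
$$H(L)\le I(L;\tilde{\mathbf Y})+o(n)\le I(\boldsymbol\Theta;\tilde{\mathbf Y})+o(n),$$
$$I(\boldsymbol\Theta;\tilde{\mathbf G})\le I(L,\Omega;\mathbf G)+o(n)\le I(L;\mathbf G)+I(\Omega;\mathbf Y|L)+o(n)=I(L;\mathbf G)+o(n).$$
Lemma 2 gives $nD\le H(L)-I(L;\mathbf G)+o(n)$. Therefore
$$nR\le I(\boldsymbol\Theta;\tilde{\mathbf Y})+o(n),\qquad nD\le I(\boldsymbol\Theta;\tilde{\mathbf Y})-I(\boldsymbol\Theta;\tilde{\mathbf G})+o(n).$$

*Step 3: single-letterization.* Put $Q_i=(\tilde Y^{i-1},\tilde G_{i+1}^n)$, so that $Q_i-\Theta_i-(\tilde Y_i,\tilde G_i)$. Telescoping gives
$$H(\tilde{\mathbf Y})-H(\tilde{\mathbf G})=\sum_i\big[H(\tilde Y_i|Q_i)-H(\tilde G_i|Q_i)\big].$$
Let $i$ be uniform on $\{1,\dots,n\}$, and set $Q=(i,Q_i)$ and $(\Theta,Y,G)=(\Theta_i,\tilde Y_i,\tilde G_i)$. Memorylessness yields
$$R\le I(\Theta;Y)+o(1),\qquad D\le I(\Theta;Y|Q)-I(\Theta;G|Q)+o(1).$$
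If $\mathbf X$ is a function of $L$, each $\Theta_i$ is a point mass. Lemma 4 in the Appendix now gives both conclusions. ∎

*Proof of Theorem 3.* Achievability is Theorem 1, whose encoder is deterministic when $U=X$. For the converses, apply Proposition 1 with $L=M$. In (a), $\mathbf X$ is a function of $M$. In (b),
$$I(\mathbf X;\mathbf Y|M)=I(\mathbf X;\mathbf Y)-I(M;\mathbf Y)\le nC-(nC-o(n))=o(n).\qquad∎$$

*Proof of Theorem 2(c).* Proposition 1 with $L=(M,\mathbf Y)$ and Theorem 1 give $\mathcal R^{\rm TV}_{\mathbf y}=\mathcal R^*$. In (1),
$$I(U;Y|Q)-I(U;V|Q)\le I(U;Y|Q,V)\le H(Y|V).$$
We have $V-X-Z$ because $V$ is a function of $(U,X)$, and $Y-V-Z$ by the definition of $V$. So $V$ can serve as the auxiliary variable in (c). Conversely, given $Q$ as in (c), take $U=(Q,Y)$. Then $V$ is a function of $Q$, and (1) reduces to the claimed bounds. ∎

### E. Discussion

Two distinct probability vectors are linearly independent. Theorem 2(b) therefore covers every binary-input channel with independent noise at the two receivers. If Judy's output depends on the input at all, then $D=0$, however weak her channel is.

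## VI. No Finite-Letter Characterization

### A. The channel

Define functions $\lambda_1,\lambda_2$ of $a\in\{0,1,2\}$ and $\xi\in\mathbb R$ by the following table.

| $a$ | $\lambda_1(a,\xi)$ | $\lambda_2(a,\xi)$ |
|---|---|---|
| $0$ | $\xi$ | $\xi$ |
| $1$ | $\xi$ | $\xi+1$ |
| $2$ | $0$ | $\tau$ |

The input is $X=(A,B,S)\in\{0,1,2\}\times\{\pm1\}\times\{\pm1\}$, and Bob receives $Y=(A,S',T)$. Here $S'$ is the output for input $S$ of a binary symmetric channel with crossover probability $(1-\eta)/2$. The state $T$ is independent of $(X,S')$. It equals $0$ with probability $1-\eta$, and each of $\pm1,\pm2$ with probability $\eta/4$.

Judy receives $Z\in\{\pm1\}$ with $\mathbb E[Z|X,Y]=\psi(A,B,T)$, where $\psi(a,b,0)=0$ and
$$\psi(a,b,t)=\frac t3+\frac{\operatorname{sgn}t}{20}\,\kappa\,\lambda_{|t|}(a,b/\kappa)\qquad(t\ne0).$$
The quantity $\kappa\lambda_j(a,b/\kappa)$ is one of $b$, $b+\kappa$, $0$, $\kappa\tau$. So $\psi$ is affine in $b$ and polynomial in the parameters. For $b\in[-1,1]$ we have $|\psi-t/3|\le0.1$, which has two consequences. The channel is regular. Also, the value of $\psi$ determines $t$ and, if $t\neq0$, determines $\lambda_{|t|}(a,b/\kappa)$.

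Since $\psi$ is odd in $t$, $Z$ is independent of $X$. In particular, the channel is stochastically degraded.

Bob never sees $B$. His posterior mean of $B$, divided by $\kappa$, will play the role of $\xi$.

### B. A masking problem

For a random pair $(A,\xi)$, let
$$h_\tau(A,\xi)=\tfrac12H(A|\lambda_1(A,\xi))+\tfrac12H(A|\lambda_2(A,\xi)).$$

**Lemma 3.**

*(i) If $\tau\notin\mathbb Z$, every pair satisfies $h_\tau(A,\xi)\le\frac12\log3+\frac12\Pr(A\ne2)$.*

*(ii) If $\tau\in\mathbb Z$, there are $k\ge1$ and functions $f_0,f_1,f_2:\{\pm1\}^k\to\mathbb Z$ such that $h_\tau(A,f_A(\Sigma))>\gamma$ when $A$ and $\Sigma\in\{\pm1\}^k$ are independent and uniform.*

*Proof.* Form a graph on $\{1,2\}\times\mathbb R$ in which $(a,\xi)$ is an edge of colour $a$ joining $(1,\lambda_1(a,\xi))$ to $(2,\lambda_2(a,\xi))$. If $O$ is a uniformly chosen endpoint of the random edge $(A,\xi)$, then $h_\tau=H(A|O)$.

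The edges of colours 0 and 1 form disjoint two-way infinite paths with alternating colours, one for each coset of $\mathbb Z$. There is one edge of colour 2. Call its endpoints $(1,0)$ and $(2,\tau)$ the *roots*. They lie on different paths exactly when $\tau\notin\mathbb Z$.

Put $q=(3-\sqrt3)/6$, so that
$$q(1-q)=\tfrac16,\qquad(1-2q)^2=\tfrac13.$$

(i) Define a law $\sigma(\cdot|o)$ on the colours for each vertex $o$.

* At a root, use $(q,q,1-2q)$.
* At any other vertex on the path of a root, give probability $1-q$ to the colour of the edge towards the root, and $q$ to the colour of the other edge.
* Elsewhere, use $(\frac12,\frac12,0)$.

For an edge of colour $a$ with endpoints $o,o'$, the product $\sigma(a|o)\sigma(a|o')$ is $1/6$ or $1/4$ if $a\ne2$. It is $1/3$ if $a=2$. Thus
$$H(A|O)\le\mathbb E\log\frac1{\sigma(A|O)}\le\tfrac12\Pr(A\ne2)\log6+\tfrac12\Pr(A=2)\log3,$$
which is the claim.

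(ii) First consider the graph for $\tau'=\tau+\frac12$. Give the edge of colour 2 probability $1/3$. On each of the four rays leaving the roots, give the $j$th edge, $j=0,1,\dots$, probability
$$\frac{q}{3(1-2q)}\Big(\frac q{1-q}\Big)^j .$$
These probabilities sum to $4q(1-q)/(3(1-2q)^2)=2/3$. The two rays at a root have opposite colours at each step, so $A$ is uniform. The conditional law of $A$ at every vertex of these two paths is exactly $\sigma$. Hence the resulting pair $(A,\xi)$ has $h_{\tau'}(A,\xi)=\gamma$.

Rounding down the real coordinate of each vertex sends the edge $(a,\xi)$ for $\tau'$ to the edge $(a,\lfloor\xi\rfloor)$ for $\tau$. This map merges $(1,0)$ and $(1,\frac12)$. Both vertices have positive probability, and colour 2 is possible only at the first. The conditional entropy therefore increases strictly, so $h_\tau(A,\lfloor\xi\rfloor)>\gamma$.

Since $A$ takes three values, $H(A|O)$ is continuous in total variation. We can thus keep the strict inequality while replacing the laws of $\lfloor\xi\rfloor$ given $A=a$ by finitely supported laws whose probabilities are multiples of $2^{-k}$. Each such law is the law of some $f_a(\Sigma)$. ∎

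### C. Converse for non-integer $\tau$

Let $\tau\notin\mathbb Z$ and $(R,D)\in\mathcal R^{\rm TV}_{\mathbf y}(W_{\tau,\eta,\kappa})$. We show that $D<D_\eta$. Take a sequence of codes as in Section V, and identify a law on $\{\pm1\}$ with its mean.

Since $\mathbf T$ is independent of $(\mathbf X,\mathbf S')$ and $\psi$ is affine in $b$,
$$\pi_i(\mathbf Y)=\psi(A_i,\beta_i,T_i),\qquad\text{where }\beta_i=\mathbb E[B_i|\mathbf A,\mathbf S'].$$
The pair $(A_i,\beta_i)$ is independent of $T_i$.

The channel from $S$ to $S'$ has capacity $1-h_2((1-\eta)/2)\le\eta^2$, because $h_2(p)\ge4p(1-p)$. By Fano's inequality,
$$H(M|\mathbf A)\le I(M;\mathbf S'|\mathbf A)+o(n)\le n\eta^2+o(n).$$
For every test, Lemma 2 then gives
$$D\le\eta^2+\frac1n\sum_iH(A_i|G_i)+o(1).$$

Pass to a subsequence on which the average over $i$ of the laws of $(A_i,\beta_i)$ converges weakly, to the law of a pair $(A,\beta)$. Let $T$ be independent of this pair, and put $V=\psi(A,\beta,T)$. By concavity of conditional entropy and continuity of the test,
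$$D\le\eta^2+H(A|G),\qquad G\sim K(\cdot|V),$$
for every test $K$.

The infimum of $H(A|G)$ over tests is $H(A|V)$. To see this, take a finite Borel quantizer of $V$ that nearly attains $H(A|V)$. Choose compact subsets of its cells with total probability close to one. A partition of unity gives a test that agrees with the quantizer on these sets.

Since $V$ determines $T$ and the relevant value of $\lambda_{|T|}$, we conclude that
$$D\le\eta^2+(1-\eta)H(A)+\eta\,h_\tau(A,\beta/\kappa).$$
Write $\Pr(A\ne2)=\frac23+u$. Pinsker's inequality gives $H(A)\le\log3-2u^2$, and Lemma 3(i) gives $h_\tau\le\gamma+u/2$. As $\eta\le\frac12$,
$$D\le(1-\eta)\log3+\eta\gamma+\eta^2+\Big(\frac{\eta u}2-u^2\Big)\le(1-\eta)\log3+\eta\gamma+\frac{17}{16}\eta^2<D_\eta .$$

### D. Achievability for integer $\tau$

Take $k$ and $f_a$ from Lemma 3(ii), and let $h>\gamma$ be the value they attain. These do not depend on $\eta$ or $\kappa$.

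*Code.* We invert the noise operator on the cube [15]. Expand $f_a(s)=\sum_{J\subseteq\{1,\dots,k\}}\hat f_a(J)\prod_{j\in J}s_j$, and set
$$g_a(s)=\sum_J\eta^{-|J|}\hat f_a(J)\prod_{j\in J}s_j .$$
If $S^k$ is uniform, then $S'^k$ is uniform and $\mathbb E[g_a(S^k)|S'^k]=f_a(S'^k)$. Given $\eta$, choose an admissible $\kappa$ so small that $\kappa|g_a(s)|\le1$ for all $a$ and $s$.

Alice encodes blocks of length $k$ independently, padding the last $n\bmod k$ positions with a fixed input. In each block, the message is a uniform $A^k$. She draws an independent uniform $S^k$. She then draws the $B_i\in\{\pm1\}$ conditionally independently, with means $\kappa g_{A_i}(S^k)$.

Bob reads the message without error, so the rate tends to $\log3$. His posterior satisfies
$$\mathbb E[B_i|Y^k]=\kappa f_{A_i}(S'^k).\tag{8}$$

*Faking procedure.* Let $\Pi=P_{Z^k|Y^k}(\cdot|Y^k)$. In each block, Bob resamples $Y^k$ given $\Pi$. Since $Y^k-\Pi-Z^k$, the laws $P_{\mathbf{FZ}}$ and $P_{\mathbf{YZ}}$ are equal. The rate of deniability tends to
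$$\frac1kH(A^k|\Pi)\ge\frac1kH(A^k|\Pi,T^k).$$

*Analysis.* If all states in the block are zero, then $\Pi$ is the uniform law, and the conditional entropy of $A^k$ is $k\log3$.

Suppose exactly one state $T_i$ is nonzero. The outputs $Z_j$ with $j\ne i$ are then independent fair signs. By (8), given $T^k$, the posterior $\Pi$ is a function of $\lambda_{|T_i|}(A_i,f_{A_i}(S'^k))$. Averaged over $T_i$, the conditional entropy of $A^k$ is at least $(k-1)\log3+h$.

Discarding all other cases, we find that the rate of deniability is at least
$$(1-\eta)^k\log3+\eta(1-\eta)^{k-1}\big[(k-1)\log3+h\big]=(1-\eta)\log3+\eta h-O_k(\eta^2).$$
Since $h>\gamma$, this exceeds $D_\eta$ for small $\eta$. Thus $(\log3,D_\eta)\in\mathcal R_{\mathbf y}$.

### E. Proof of Theorem 4

Sections VI-C and VI-D, together with $\mathcal R_{\mathbf y}\subseteq\mathcal R^{\rm TV}_{\mathbf y}$, prove (2) for both regions.

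Wilkie's theorem [11] states that the real exponential field is o-minimal. That is, every subset of $\mathbb R$ defined by a formula of the kind in Definition 1 is a finite union of points and intervals.

Suppose either region had a finite-letter characterization. Substitute the polynomial entries of $W_{\tau,\eta,\kappa}$ and the pair $(\log3,D_\eta)$ into it, and quantify existentially over admissible $\eta$ and $\kappa$. By (2), the resulting formula in $\tau$ defines $\mathbb Z$. This contradicts Wilkie's theorem. ∎

### F. Discussion

The region $\mathcal R^*$ has a finite-letter characterization, because the equalities among the values of $V$ are polynomial conditions. Theorem 4 therefore shows that Theorem 1 is not always tight. It also shows that applying Theorem 1 to blocks of any fixed length does not give the capacity region for all these channels. Together with Theorem 3(a), it implies that randomized encoding strictly enlarges the region for some channels.

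For the channels of this section, Judy's output alone says nothing about the input. Their message and transmitter deniability regions in [1] are the whole triangle $0\le D\le R\le C$. The difficulty of receiver deniability comes entirely from the dependence between the two outputs given the input.

## VII. Concluding Remarks

Physically degraded channels have the single-letter receiver deniability region found in [1]. Stochastically degraded channels have no finite-letter characterization. Our scheme for Theorem 4 uses noise to shift Bob's posterior, and Proposition 1 shows that such shifts give no gain when the code operates at capacity.

We have not determined the region for every channel at rates below capacity. Theorem 4 does not exclude formulas with unbounded auxiliary alphabets, or limits over the block length. In particular, we do not know whether $\mathcal R^{\rm TV}_{\mathbf y}$ equals the closure of $\bigcup_k\frac1k\mathcal R^*(W^{\otimes k})$, or whether it can be computed to any prescribed accuracy. For channels that are not regular, Example 1 shows that the divergence criterion imposes additional zero-error constraints, which we have not characterized.

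## Appendix: Cardinality Bounds and Removal of the Test

**Lemma 4.** *Let $0\le D\le R$. Suppose that for every test $K$ and every $\zeta>0$ there is a finitely supported pair $(Q,\Theta)$, with $\Theta\in\mathcal P(\mathcal X)$, such that*
$$R\le I(\Theta;Y)+\zeta,\qquad D\le I(\Theta;Y|Q)-I(\Theta;G|Q)+\zeta.$$
*Here $X$ has law $\Theta$ given $(Q,\Theta)$, $Y$ is the channel output, and $G\sim K(\cdot|\phi(\Theta,Y))$. Then $(R,D)\in\mathcal R^*$. If $\Theta$ is always a point mass, one can take $U=X$.*

*Proof.* Fix $q$. The laws on the support of $\Theta$ with mean $\mathbb E[\Theta|Q=q]$ form a polytope whose vertices have at most $|\mathcal X|$ atoms. Write $P_{\Theta|Q=q}$ as a mixture of these vertices, and adjoin the mixing index to $Q$. This preserves $I(\Theta;Y)$ and $I(\Theta;Y|Q)$, and does not increase $I(\Theta;G|Q)$.

Next apply Carathéodory's theorem to preserve $P_X$, $H(Y|\Theta)$ and $I(\Theta;Y|Q)-I(\Theta;G|Q)$. This reduces $Q$ to $|\mathcal X|+2$ values. We may now take $U=(Q,J)$, where $J\in\{1,\dots,|\mathcal X|\}$ indexes the value of $\Theta$ given $Q$.

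The laws of $(Q,J,X)$ on these alphabets form a compact set. Let $\mathcal S_K$ be the subset on which
$$R\le I(U;Y),\qquad D\le I(U;Y|Q)-I(U;G|Q),\qquad G\sim K(\cdot|V).$$
The joint probabilities $P(u,y)K(g|P_{Z|U=u,Y=y})$ are continuous in the law, including where $P(u,y)=0$. So $\mathcal S_K$ is closed, and letting $\zeta\to0$ shows that it is nonempty.

Running two tests $K,K'$ independently gives a test $K''$ with $\mathcal S_{K''}\subseteq\mathcal S_K\cap\mathcal S_{K'}$. By compactness, one law belongs to every $\mathcal S_K$. Under this law $V$ takes finitely many values, and a test that distinguishes them gives (1).

If $\Theta$ is always a point mass, repeat the argument within the closed set $H(X|U)=0$. There $V=W(\cdot|X,Y)$, and replacing $U$ by $X$ changes no term of (1). ∎
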